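# Aromatic trees for arbitrary connections: free tracial Lie–Rinehart algebras and their divergence-free elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planar aromatic trees describe free tracial Lie–Rinehart algebras whose connection is flat and has parallel torsion. We remove both hypotheses. For every system of identities in the torsion, the curvature, their covariant derivatives and their traces, we construct the free tracial algebra explicitly. For the identities of any class of manifolds closed under products, this algebra is faithfully represented on that class. When the geometry admits a volume, we determine the divergence-free elements in all orders. For Lie groups we obtain a basis of these elements and its generating function.

## 1. Introduction

### 1.1 Previous results

Let $T$ and $K$ denote the torsion and curvature of a connection.

**Freeness.** For $T=K=0$, Fløystad, Manchon and Munthe-Kaas [FMM] identified aromatic trees as the free tracial pre-Lie–Rinehart algebra. The most general result of this kind known to me treats the post-Lie case $K=\nabla T=0$. It is the main theorem of Busnot Laurent, Munthe-Kaas and Venkatesh G. S. [BMV], and Rahm [R] treated the same case independently.

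Connection algebras of symmetric and reductive spaces, without scalars or traces, are studied in [MS, S]. Markl and Janyška [M, JM] describe the natural operators of an unconstrained connection by graphs.

**Divergence.** For $T=K=0$, Laurent, McLachlan, Munthe-Kaas and Verdier [LMMV] classified divergence-free aromatic series. Dotsenko and Laubie [DL] gave another proof using Chevalley–Eilenberg complexes of labelled graphs. Without aromas, only the exact flow preserves volume [CM, IQT].

In the post-Lie case, [BMV] lists divergence-free elements up to order four. It poses as open problems the extension of [LMMV, DL] to manifolds and the extension of aromas to general connections. We address both.

### 1.2 Definitions

Fix a field $k$ of characteristic zero and a finite nonempty set $C$ of colours.

A *connection algebra* is a Lie–Rinehart algebra $(R,L)$, with bracket $[\![\,,]\!]$ and anchor $r\mapsto X.r$, together with a connection $\nabla$ on $L$. Put
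$$T(X,Y)=\nabla_XY-\nabla_YX-[\![X,Y]\!],\qquad K(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[\![X,Y]\!]}.$$
For an $R$-multilinear map $\Phi$ with values in $L$ or $R$, put
$$(\nabla\Phi)(Z,X_1,\dots,X_q)=\nabla_Z\big(\Phi(X_1,\dots,X_q)\big)-\sum_i\Phi(\dots,\nabla_ZX_i,\dots),$$
where $\nabla_Zr=Z.r$. Write $dY=\nabla Y$ and $dr=\nabla r$. Let $\nabla^{(j)}\Phi$ be the average of $\nabla^j\Phi$ over permutations of its $j$ new arguments.

The *elementary operators* are the maps $dY$ and the maps $Z\mapsto\Phi(X_1,\dots,Z,\dots,X_q)$ with $\Phi=\nabla^jT$ or $\nabla^jK$. Let $\mathrm{El}$ be the $R$-span of their nonempty products. It is stable under $\nabla_X$, because
$$\nabla_X(dY)=d(\nabla_XY)-dY\circ dX-dY\circ T(X,\cdot)+K(X,\cdot)Y.\tag{1}$$
In the post-Lie case this is the algebra of elementary endomorphisms of [BMV].

A *trace* is an $R$-linear map $\tau:\mathrm{El}\to R$ such that, with $\operatorname{Div}X=\tau(dX)$:

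- **(T1)** $\tau(uv)=\tau(vu)$;
- **(T2)** $\tau(\nabla_Xu)=X.\tau(u)$;
- **(T3)** $\operatorname{Div}(rX)=r\operatorname{Div}X+X.r$.

As in [FMM], morphisms preserve the connection algebra structure and the trace of each product of elementary operators.

Axiom (T3) is not listed in [FMM, BMV]. It holds for aromatic trees and for the ordinary trace on manifolds, and freeness fails without it. Indeed, twice the ordinary trace on the flat line satisfies (T1) and (T2). For $F=x^2\partial_x$ and $a=\operatorname{Div}F=4x$, it gives $\operatorname{Div}(aF)=24x^2$ but $a^2+F.a=20x^2$. So no morphism from aromatic trees sends a generator to $F$.

A *curvature expression* is a multilinear $k$-linear combination of nonempty compositions of the tensors $\nabla^jT$ and $\nabla^jK$. A *geometry* $\Sigma$ is any set of identities of the two forms
$$\Phi(X_1,\dots,X_q)=0,\qquad \tau\big(\Phi(X_1,\dots,X_{q-1},\cdot)\big)=0,$$
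with $\Phi$ a curvature expression. A *tracial $\Sigma$-algebra* is a connection algebra with trace that satisfies $\Sigma$. Examples include:

- arbitrary connections, $\Sigma=\varnothing$;
- locally symmetric spaces, $T=\nabla K=0$;
- reductive homogeneous spaces, $\nabla T=\nabla K=0$;
- Ricci-flat connections, $\tau(K(\cdot,X)Y)=0$;
- the post-Lie geometry $\Sigma_{\rm pL}=\{K=0,\ \nabla T=0\}$.

Take traces in (1) and in $d(T(X,Y))=(\nabla T)(\cdot,X,Y)+T(X,\cdot)\,dY-T(Y,\cdot)\,dX$. This gives
$$\operatorname{Div}[\![X,Y]\!]-X.\operatorname{Div}Y+Y.\operatorname{Div}X=\tau\big(K(\cdot,X)Y-K(\cdot,Y)X-(\nabla T)(\cdot,X,Y)\big).\tag{2}$$
We say that $\Sigma$ *admits volume* if (2) vanishes in all tracial $\Sigma$-algebras. For example, $\Sigma_{\rm pL}$ admits volume.

### 1.3 Results

**Theorem A (freeness).** *For every geometry $\Sigma$, the graph algebra*
$$R_\Sigma=\operatorname{Sym}(A_\Sigma),\qquad L_\Sigma=R_\Sigma\otimes P_\Sigma$$
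*of Section 3 is the free tracial $\Sigma$-algebra on $C$. Here $P_\Sigma$ is spanned by trees and $A_\Sigma$ by connected graphs with one cycle. Formula (5) gives the multilinear parts explicitly.*

Let $I\subset R_\Sigma$ be the ideal generated by all $X_1.(\cdots(X_j.\operatorname{Div}c))$ with $c\in C$, $j\ge0$ and $X_i\in P_\Sigma$. The quotients $\bar R_\Sigma=R_\Sigma/I$ and $\bar L_\Sigma=\bar R_\Sigma\otimes P_\Sigma$ describe divergence-free generators.

**Theorem B (faithfulness).** *Let $k=\mathbb R$. Let $\mathcal M$ be a nonempty class of positive-dimensional manifolds with connection, closed under products. Let $\Sigma=\Sigma(\mathcal M)$ consist of all identities of the two forms above that hold throughout $\mathcal M$.*

1. *An element of $R_\Sigma$ or $L_\Sigma$ that vanishes for all $M\in\mathcal M$ and all vector fields $(F_c)_{c\in C}$ on $M$ is zero.*
2. *Suppose that on each $M\in\mathcal M$, $\operatorname{Div}$ is the divergence of a smooth positive density. Then $\Sigma$ admits volume, and an element of $\bar R_\Sigma$ or $\bar L_\Sigma$ that vanishes for all divergence-free $(F_c)$ is zero.*

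Part 2 applies to Riemannian manifolds, Kähler manifolds and Riemannian symmetric spaces, with their Levi-Civita connections. It also applies to Lie groups and to compact Lie groups. There the left-invariant fields are parallel and the density is right Haar measure.

If $\Sigma$ admits volume, then $X\cdot r=\operatorname{Div}(rX)$ is a representation of $(P_\Sigma,[\![\,,]\!])$ on $R_\Sigma$ and on $\bar R_\Sigma$. Its Chevalley–Eilenberg complexes are $\Omega_p=R_\Sigma\otimes\Lambda^pP_\Sigma$ and $\bar\Omega_p=\bar R_\Sigma\otimes\Lambda^pP_\Sigma$, with
$$\begin{aligned}\partial(rX_1\wedge\dots\wedge X_p)={}&\sum_i(-1)^{i-1}\operatorname{Div}(rX_i)\,X_1\wedge\cdots\widehat{X_i}\cdots\wedge X_p\\&+\sum_{i<j}(-1)^{i+j-1}r\,[\![X_i,X_j]\!]\wedge X_1\wedge\cdots\widehat{X_i}\cdots\widehat{X_j}\cdots\wedge X_p.\end{aligned}\tag{3}$$
On $\Omega_1=L_\Sigma$ we have $\partial=\operatorname{Div}$.

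**Theorem C (divergence-free elements).** *Suppose that $\Sigma$ admits volume.*

1. *$H_p(\Omega)=0$ for $p\ge1$. In particular, the kernel of $\operatorname{Div}$ on $L_\Sigma$ is $\partial\Omega_2$.*
2. *$H_p(\bar\Omega)=0$ for $p\ge2$, and the kernel of $\operatorname{Div}$ on $\bar L_\Sigma$ is $kC\oplus\partial\bar\Omega_2$.*
3. *The kernel of $\operatorname{Div}:P_\Sigma\to\bar R_\Sigma$ is the Lie subalgebra generated by $C$ under $[\![\,,]\!]$.*

For the post-Lie case, write $[X,Y]=-T(X,Y)$ and $\operatorname{ad}_X=[X,\cdot]$. Let $\mathcal T$ be the span of $C$-coloured planar trees, and $Q$ the span of such trees with one free edge at the root. Put $\operatorname{Cyc}(V)=\bigoplus_{n\ge1}(V^{\otimes n})_{\mathbb Z/n}$. Thus $\operatorname{Cyc}(Q)$ is the span of the planar aromas of [BMV]. Let $\Sigma^0_{\rm pL}$ be $\Sigma_{\rm pL}$ together with all identities $\tau(\operatorname{ad}_{X_1}\cdots\operatorname{ad}_{X_q})=0$, $q\ge1$.

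**Theorem D (post-Lie case).**

1. *For both geometries, $P_\Sigma$ is the free Lie algebra $P=\operatorname{Lie}(\mathcal T)$. Moreover*
$$A_{\Sigma_{\rm pL}}=\operatorname{Cyc}(Q)\oplus\operatorname{Cyc}(\mathcal T),\qquad A_{\Sigma^0_{\rm pL}}=\operatorname{Cyc}(Q).$$
2. *Over $\mathbb R$, the geometries $\Sigma_{\rm pL}$ and $\Sigma(\text{Lie groups})$ have the same graph algebra.*
3. *Let $\Sigma$ be $\Sigma_{\rm pL}$ or $\Sigma^0_{\rm pL}$. Let $h=[h',h'']$ run through a basis of $[P,P]$ consisting of Lie monomials in planar trees, such as the Hall monomials of length at least two. Let $a$ run through a homogeneous basis of $R_\Sigma$. Then the elements $\partial(a\,h'\wedge h'')$ form a basis of $\ker\operatorname{Div}$, and*
$$L_\Sigma=(R_\Sigma\otimes\mathcal T)\oplus\ker\operatorname{Div}.$$
*With $\bar R_\Sigma$ in place of $R_\Sigma$, these elements form a basis of $\partial\bar\Omega_2$.*

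The algebra of [BMV] is therefore the case $\Sigma=\Sigma^0_{\rm pL}$ of Theorem A. Freeness among *all* tracial post-Lie–Rinehart algebras requires the extra summand $\operatorname{Cyc}(\mathcal T)$, spanned by the traces $\tau(\operatorname{ad}_{t_1}\cdots\operatorname{ad}_{t_q})$. To see why, let $F$ be left-invariant, so that every planar aroma vanishes on $F$. Then $\tau(\operatorname{ad}_F)$ can be nonzero on a non-unimodular group, and $\tau(\operatorname{ad}_F^2)$ can be nonzero on $SO(3)$.

## 2. Graphs and normal forms

A *model* is $R=k[x_1,\dots,x_n]$, $L=\operatorname{Der}R$, with the ordinary trace, a connection $\nabla_XY=\mathrm D_XY+\Gamma(X,Y)$, and vector fields $F_c$. Here $\mathrm D$ is the flat derivative. Put $W=k^n$ and $[m]=\{1,\dots,m\}$.

For $m\ge2$, the tensor $\gamma_m=\mathrm D^{m-2}\Gamma(0)$ is an arbitrary $m$-linear map that is symmetric in its first $m-2$ arguments. Equivalently, it is an arbitrary $\mathfrak S_m$-map $H_m\to\operatorname{Hom}(W^{\otimes m},W)$, where $H_m$ has as basis the ordered pairs of distinct elements of $[m]$. The pair records which arguments enter $\Gamma$.

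Modulo polynomials in $\gamma_2,\dots,\gamma_{m-1}$, the tensors $\nabla^{m-2}T(0)$ and $\nabla^{m-3}K(0)$ are the images of
$$(m-1,m)-(m,m-1)\qquad\text{and}\qquad(m-1,m)-(m-2,m).$$
The second is omitted when $m=2$. The moves $(a,b)\to(b,a)$ and $(a,b)\to(a',b)$ connect all pairs. So these elements generate the submodule $H_m^0$ of vectors with coefficient sum zero.

By Maschke's theorem, $H_m^0$ lifts to an isomorphic module $N_m$ of linear combinations of permuted copies of $\nabla^{m-2}T$ and $\nabla^{m-3}K$. Fix such lifts. Then $N_2=kT$ and $\dim N_m=m(m-1)-1$.

A *graph* has two kinds of vertices, each with one output:

- *jet vertices*, with a colour $c$ and $j\ge0$ unordered inputs, representing $\nabla^{(j)}F_c$;
- *curvature vertices*, with $m\ge2$ inputs, decorated linearly and equivariantly by $N_m$.

Edges match outputs with inputs. The unmatched outputs are $p$ numbered *roots*, and the unmatched inputs are $q$ numbered *legs*. Let $G^p_q$ be the span of such graphs. In a model, a graph evaluates to a tensor by contraction along its edges.

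A *tree* is a connected graph with one root. An *aroma* is a nonempty connected graph without roots or legs. It has exactly one cycle. Write $\mathbf P$, $\mathbf E$ and $\mathbf A$ for the spans of trees without legs, trees with one leg, and aromas.

The *order* of a graph is its number of jet vertices. Its *weight* is the sum of (arity $-1$) over its curvature vertices. Counting inputs and outputs gives
$$\text{order}=p-q+\text{weight}+\text{total arity of the jet vertices}.\tag{4}$$

A graph is *multilinear* if its jet vertices are coloured bijectively by $[m]$. The $C$-coloured space of order $m$ is obtained from the multilinear one by the exact functor $-\otimes_{\mathfrak S_m}(kC)^{\otimes m}$. We may therefore compute kernels and homology on multilinear graphs.

Following Gavrilov (see [AEMM]), a *framed Lie algebra* is a Lie algebra with an additional, arbitrary bilinear product $\nabla$. The formulas for $\nabla^jT$, $\nabla^jK$ and $\nabla^jY$ make sense in it, and so do trees. Parts (a)–(c) of the next lemma are essentially results of [M, JM]. We include a short proof in the form we need.

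**Lemma 1.**

(a) *An element of $G^p_q$ that vanishes in all models is zero.*

(b) *$\mathbf P$ is the free framed Lie algebra on $C$.*

(c) *In framed Lie algebras, every curvature expression is a universal combination of trees without jet vertices. Also, $\nabla\nabla^{(j)}Y-\nabla^{(j+1)}Y$ is a universal combination of trees of positive weight whose only jet vertex is $Y$, with arity at most $j$.*

(d) *Every tree with one leg is a universal $k$-linear combination of products of elementary operators with arguments in $\mathbf P$.*

*Proof.* (a) Choosing $\gamma_2,\gamma_3,\dots$ in turn, we can prescribe the values at $0$ of finitely many $N_m$ as arbitrary equivariant maps. Next, $\nabla^{(j)}F_c(0)$ equals $\mathrm D^jF_c(0)$ plus terms with fewer derivatives of $F_c$. These values can therefore be prescribed as arbitrary symmetric tensors.

The claim is now the classical independence of contractions of generic tensors, modulo their symmetries. By polarisation it reduces to the linear independence of the permutation operators on $W^{\otimes e}$ for $\dim W\ge e$ [W].

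(b) Let $a(x)$ and $b(x)$ be the exponential generating functions of the multilinear parts of $\mathbf P$ and of the free framed Lie algebra. By (a), the map from the first space to the second is injective. Decomposing a tree at its root gives
$$a=xe^a+\sum_{m\ge2}\big(m(m-1)-1\big)\frac{a^m}{m!}=xe^a+a^2e^a-e^a+1+a,$$
that is, $a=-\log(1-x-a^2)$.

The free framed Lie algebra is generated, as a Lie algebra, by its generators and all products $\nabla_XY$. Hence $b\le-\log(1-x-b^2)$ coefficientwise. Each coefficient on the right depends monotonically on lower coefficients of $b$. Induction gives $b\le a$, so the injection is bijective.

(c) Expand the expression by (b), with its variables as jet vertices. Suppose it is tensorial in a variable $X$. Then its value at $0$ in a model is unchanged when all $\nabla^{(i)}X(0)$, $i\ge1$, are replaced by zero. By (a), $X$ occurs only as a leaf, which we regard as a leg. This proves the first assertion.

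For the second, (4) shows that a term of weight $w$ has jet arity $j+1-w$. The only tree of weight zero is $\nabla^{(j+1)}Y$. Taking $\Gamma=0$ shows that its coefficient in $\nabla\nabla^{(j)}Y$ is $1$.

(d) Factor the tree along the path from its leg to its root. A curvature vertex on this path gives a combination of elementary operators. For jet vertices, induct on the arity. Arity one gives $dY$. The inductive step follows from (c) and
$$(\nabla\nabla^{(j)}Y)(\cdot,X_1,\dots,X_j)=d\big(\nabla^{(j)}Y(X_1,\dots,X_j)\big)-\sum_i\nabla^{(j)}Y(X_1,\dots,\cdot,\dots,X_j)\circ dX_i.\qquad\square$$

## 3. The free algebra: proof of Theorem A

### 3.1 Construction

Define $\nabla:G^p_q\to G^p_{q+1}$ by the Leibniz rule, expanding the derivative of each vertex by Lemma 1(c). Put
$$\mathbf R=G^0_0=\operatorname{Sym}(\mathbf A),\qquad \mathbf L=G^1_0=\mathbf R\otimes\mathbf P.$$
Define $X.r$ and $\nabla_XY$ by inserting $X$ in the new leg of $\nabla r$ and $\nabla Y$. Define $[\![X,Y]\!]=\nabla_XY-\nabla_YX-T(X,Y)$, using the binary curvature vertex. Define $\tau:G^1_1\to\mathbf R$ by joining the root to the leg.

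These operations commute with evaluation in models. By Lemma 1(a), $(\mathbf R,\mathbf L)$ is a connection algebra, and (T1)–(T3) hold on $G^1_1$.

By Lemma 1(c), each identity in $\Sigma$ is represented by a combination $\sigma$ of connected graphs without jet vertices. Let $J$ be spanned by all contractions of disjoint unions $(\nabla^j\sigma)\sqcup g$, where $j\ge0$ and $g$ is any graph. Then $J$ is stable under $\nabla$, contraction, and disjoint union with a graph. It is homogeneous for the order and, by (4), for the weight.

Put $G(\Sigma)=G/J$. Let $R_\Sigma,L_\Sigma,P_\Sigma,A_\Sigma$ be the images of $\mathbf R,\mathbf L,\mathbf P,\mathbf A$. Each generator of $J$ modifies one connected component, so $R_\Sigma=\operatorname{Sym}(A_\Sigma)$ and $L_\Sigma=R_\Sigma\otimes P_\Sigma$.

A trace must be defined on operators, so we check that **$G^1_1(\Sigma)$ acts faithfully on $L_\Sigma$.** Fix $c\in C$ and define chains by $b_1=c$ and $b_{i+1}=dc(b_i)$. Let $\kappa_n:G^1_0\to G^1_1$ sum over all ways to delete a subtree $b_n$ that feeds into a vertex, leaving a leg. This map preserves $J$, because the $\nabla^j\sigma$ contain no jet vertices.

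Suppose all graphs in $u\in G^1_1$ have order less than $n$. Then $\kappa_n(u(b_n))=u$, since a chain starting at a leaf of $u$ stays in $u$ and is too short. Hence $u(b_n)\in J$ implies $u\in J$, which proves faithfulness.

The image of $G^1_1(\Sigma)$ contains $\mathrm{El}$. So $\tau$ makes $(R_\Sigma,L_\Sigma)$ a tracial $\Sigma$-algebra.

### 3.2 The universal property

Let $(R,L,\tau)$ be a tracial $\Sigma$-algebra, with a map $C\to L$.

*Step 1: definition of $\varphi$.* Lemma 1(b) gives a morphism of framed Lie algebras $\varphi:\mathbf P\to L$. By Lemma 1(d), evaluation of trees also gives an algebra morphism $\varphi:\mathbf E\to\mathrm{El}$. For $X\in\mathbf P$ and $e\in\mathbf E$,
$$\varphi(e(X))=\varphi(e)(\varphi X),\qquad\varphi(dX)=d(\varphi X),\qquad\varphi(\nabla_Xe)=\nabla_{\varphi X}\varphi(e).$$
These follow from Lemma 1(b), applied with one more generator for the argument of the operators.

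As in [FMM], $\mathbf A=\mathbf E/[\mathbf E,\mathbf E]$. Indeed, $\mathbf E$ is the non-unital tensor algebra on the trees whose leg enters the root vertex, and aromas are cyclic words in these. By (T1) we may define $\varphi(\tau e)=\tau(\varphi e)$. Extend $\varphi$ multiplicatively to $\mathbf R$, and set $\varphi(rX)=\varphi(r)\varphi(X)$.

By (T2), for $X\in\mathbf P$,
$$\varphi(X.\tau e)=\varphi(\tau\nabla_Xe)=\tau(\nabla_{\varphi X}\varphi e)=\varphi X.\varphi(\tau e).$$
The Leibniz rules now show that $\varphi:(\mathbf R,\mathbf L)\to(R,L)$ preserves the anchor, the connection and the bracket.

*Step 2: $\varphi$ preserves all traces.* We must allow elementary operators with arguments in $\mathbf L$. Write $Y\otimes\alpha$ for $Z\mapsto\alpha(Z)Y$. Then $Y\otimes dr=d(rY)-r\,dY$ lies in $\mathrm{El}$, and (T3) says that its trace is $Y.r$.

Let $\mathcal B\subset G^1_1\times\mathrm{El}$ be the $k$-span of the pairs
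$$\big(re,\ \varphi(r)\varphi(e)\big),\qquad\big(Y\otimes(dr\circ e'),\ \varphi Y\otimes(d\varphi(r)\circ\varphi(e'))\big),$$
where $r\in\mathbf R$, $Y\in\mathbf L$, $e\in\mathbf E$ and $e'\in\mathbf E\cup\{\mathrm{id}\}$. The space $\mathcal B$ is closed under composition, because
$$u\circ(Y\otimes\alpha)=u(Y)\otimes\alpha,\qquad (Y\otimes\alpha)\circ re=rY\otimes(\alpha\circ e).$$
It contains every pair of corresponding elementary operators. This is because $d(rX)=r\,dX+X\otimes dr$, and the other elementary operators are tensorial in their arguments.

Finally, $\varphi(\tau u)=\tau u'$ for all $(u,u')\in\mathcal B$. For pairs of the first kind this is the definition. For the second kind, (T1) and (T3) give $\tau(Y\otimes(dr\circ e'))=e'(Y).r$ in both algebras.

*Step 3: $\varphi$ kills $J$.* All derivatives $\nabla^j\sigma$ vanish in $(R,L)$. For trace identities this uses (T2). It suffices to consider connected generators of $J$.

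If $\sigma$ is vector-valued, regard $\nabla^j\sigma$ as one vertex. The generator is then a tree containing that vertex, or the trace of such a tree, so it maps to zero. If $\sigma$ is a trace identity, the generator is $\nabla^j\sigma$ evaluated on elements of $\mathbf P$, and it also maps to zero.

*Step 4: uniqueness.* The set $C$ generates $P_\Sigma$ as a framed Lie algebra. By Lemma 1(d), $A_\Sigma$ is spanned by traces of products of elementary operators with arguments in $P_\Sigma$. So a morphism is determined by its values on $C$.

### 3.3 Block decomposition

Take a multilinear graph of order $m$ without legs, and cut every edge that enters a jet vertex. In each resulting component the jet vertices are leaves. Each component contains at least one jet vertex, since curvature vertices have more inputs than outputs.

We obtain a partition $\pi$ of $[m]$ into *blocks*. A block is *rooted* if its component is a tree. Otherwise its component has a cycle and no free output. Let $\pi^\circ$ be the set of rooted blocks.

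The graph is recovered from its components and the map
$$\nu:\pi^\circ\to[m]\sqcup\{\text{roots}\}$$
that records where each free output goes. Each root has exactly one preimage, and $\nu$ is otherwise arbitrary. Call $(\pi,\pi^\circ,\nu)$ the *pattern* of the graph.

For $|B|\ge2$, let $\mathcal V(B)\subset G(\Sigma)$ be spanned by the trees without jet vertices whose legs are indexed by $B$. For $|B|=1$, put $\mathcal V(B)=k$. Let $\mathcal W(B)\subset G(\Sigma)$ be spanned by the connected rootless graphs without jet vertices whose legs are indexed by $B$.

Inputs of jet vertices are unordered, and each generator of $J$ modifies a single block. Therefore
$$G^p_0(\Sigma)_{\text{multilinear}}=\bigoplus_{(\pi,\pi^\circ,\nu)}\ \bigotimes_{B\in\pi^\circ}\mathcal V(B)\otimes\bigotimes_{B\in\pi\setminus\pi^\circ}\mathcal W(B).\tag{5}$$
This completes the proof of Theorem A. $\square$

The summand in (5) does not depend on $\nu$. This is what makes the remaining proofs uniform in $\Sigma$.

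## 4. Divergence-free elements: proof of Theorem C

We drop the subscript $\Sigma$. A *loop* is an aroma whose cycle is a single edge from a jet vertex to itself. In a pattern, it corresponds to a rooted block $\{i\}$ with $\nu(\{i\})=i$. By (5), $A=A^{\rm loop}\oplus A'$, where $A'$ is spanned by the other aromas.

**Lemma 2.** *The map $\operatorname{Sym}(A')\to\bar R$ is an isomorphism. Modulo $I$, each loop is a combination of elements of $A'$ of strictly larger weight.*

*Proof.* A loop is given by its colour and the trees attached to it, so $A^{\rm loop}=kC\otimes\operatorname{Sym}(P)$. Define $\theta:A^{\rm loop}\to A$ by
$$\theta(c\otimes X_1\cdots X_j)=(\nabla^{(j)}\operatorname{Div}c)(X_1,\dots,X_j).$$
By Lemma 1(c), $\theta$ is the inclusion plus a map that raises weight. By (4), weight is bounded in each order. Hence $A=\theta(A^{\rm loop})\oplus A'$, and modulo $\theta(A^{\rm loop})$ a loop is a combination of elements of $A'$ of larger weight.

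The operator $r\mapsto(\nabla^jr)(X_1,\dots,X_j)$ is the action of $X_1\cdots X_j$ plus shorter products in the enveloping algebra of $(P,[\![\,,]\!])$. By Poincaré–Birkhoff–Witt, the symmetrised operators span that enveloping algebra. So $\theta(A^{\rm loop})$ is the span of the generators of $I$. $\square$

**The leading differential.** Identify $\bar R$ with $\operatorname{Sym}(A')$. The differential $\partial$ preserves order and does not lower weight. Let $\partial_0$ be its weight-preserving part.

Differentiating a curvature vertex raises weight, and so does the torsion term of the bracket. Differentiating a jet vertex adds an input to it, up to terms of larger weight. Thus (3) gives
$$\partial_0(rX_1\wedge\dots\wedge X_p)=\sum_i(-1)^{i-1}\sum_v\big(\text{attach the root of }X_i\text{ to }v\big),$$
where $v$ runs over all jet vertices of the graph. By Lemma 2, the same formula holds in $\bar\Omega$ with the graphs containing a loop discarded.

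**Parts 1 and 2.** Work in multilinear order $m\ge1$. The map $\partial_0$ changes only $\nu$. For a rooted block $B$, define a complex in degrees $1$ and $0$:
$$\mathcal K_B:\quad k\,e_B\longrightarrow\bigoplus_{i\in[m]}k\,e_{B,i},\qquad e_B\longmapsto\sum_ie_{B,i}.$$
Here $e_B$ means that the output of $B$ is a root, and $e_{B,i}$ means that $\nu(B)=i$. Roots anticommute in $\Omega$, so (5) gives an isomorphism of complexes
$$(\Omega,\partial_0)_{\text{multilinear}}\cong\bigoplus_{(\pi,\pi^\circ)}\ \bigotimes_{B\in\pi^\circ}\big(\mathcal V(B)\otimes\mathcal K_B\big)\otimes\bigotimes_{B\in\pi\setminus\pi^\circ}\mathcal W(B).$$
The differential of each $\mathcal K_B$ is injective. By the Künneth formula, $\partial_0$ has no homology in positive degrees.

For $\bar\Omega$, the only change is that $e_{\{i\},i}$ is deleted from $\mathcal K_{\{i\}}$. The differentials remain injective when $m\ge2$, and the same conclusion follows.

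Now let $z$ be a $\partial$-cycle of positive degree, in $\Omega$ or in order at least two in $\bar\Omega$. Its lowest-weight part is a $\partial_0$-cycle, so it equals $\partial_0\eta$ for some $\eta$ of the same weight. Replace $z$ by $z-\partial\eta$ and repeat. Weight is bounded, so $z$ is a boundary.

In order one, $\bar\Omega_1=kC$ consists of cycles and $\bar\Omega_p=0$ for $p\ge2$. In order zero, only degree zero occurs. This proves parts 1 and 2.

**Part 3.** We first show that $\partial_0:P\to\bar R$ is injective in positive weight. Let $X$ be multilinear of positive weight, with $\partial_0X=0$. Since $\partial_0$ preserves partitions, we may assume that $X$ involves a single partition $\pi$. Positive weight gives a block $B_0$ with $|B_0|\ge2$.

Write $X_\nu\in\bigotimes_B\mathcal V(B)$ for the components of $X$. Each $\nu$ makes the blocks into a rooted tree. Let $B_0\to B_1\to\dots\to B_\ell$ be the path from $B_0$ to the root. We prove $X_\nu=0$ by induction on $\ell$.

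Attach $B_\ell$ to a vertex of $B_0$. The resulting pattern has no loop, because its cycle passes through $B_0$ and $|B_0|\ge2$. Its coefficient in $\partial_0X$ is $\sum_{i=0}^\ell X_{\nu_i}$, where $\nu_i$ is obtained from it by detaching $B_i$. In $\nu_i$ the distance from $B_0$ to the root is $i$, and $\nu_\ell=\nu$. By induction the sum equals $X_\nu$, so $X_\nu=0$.

In weight zero, $P$ is the free pre-Lie algebra of ordinary rooted trees, and $\partial_0$ joins the root to each other vertex. By [DL, Theorem 5.2], see also [CM], the kernel of this map is the Lie algebra generated by $C$ under the pre-Lie commutator.

Since (2) vanishes, Lie polynomials in $C$ have divergence in $I$. Conversely, let $X\in P$ have divergence in $I$. By the result just quoted, we can subtract a Lie polynomial so that the weight-zero part of $X$ vanishes. The lowest-weight part of the remainder is killed by $\partial_0$, so the remainder is zero. $\square$

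## 5. Faithfulness: proof of Theorem B

The divergence of a density makes the left side of (2) vanish. So $\Sigma$ admits volume in part 2. Evaluation on divergence-free fields kills $I$.

Let $u\neq0$. In part 2, represent $u$ without loops, using Lemma 2. By polarisation we may assume that $u$ is multilinear of order $m$. We construct a manifold and fields on which $u$ does not vanish.

Among the patterns with a nonzero component in (5), consider those with the largest total jet arity. Among these choose $(\pi,\pi^\circ,\nu)$ with the most blocks. Let $u_\nu$ be its component, and put $j_i=|\nu^{-1}(i)|$.

For each block $B$, choose $M_B\in\mathcal M$, a point $y_B$, and tangent vectors $v_i$ at $y_B$ for $i\in B$. If $B$ is rooted, also choose a covector $\alpha_B$. These data define a linear form $\lambda_B$ on $\mathcal V(B)$ or $\mathcal W(B)$. By the definition of $\Sigma(\mathcal M)$, such forms separate points. We can therefore choose the data so that
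$$\Big(\bigotimes_B\lambda_B\Big)(u_\nu)\neq0.$$

In part 2 we also arrange that $\alpha_B(v_i)=0$ whenever $\nu(B)=i\in B$. Such a block has $|B|\ge2$, since there are no loops. Replace $M_B$ by $M_B\times M_B$, the vector $v_i$ by $(v_i,v_i)$, each other $v_l$ by $(v_l,0)$, and $\alpha_B$ by $(\alpha_B,-\alpha_B)$. Curvature expressions act componentwise on products. So $\lambda_B$ is unchanged, and now $\alpha_B(v_i)=0$.

Let $M=\prod_BM_B$ and $y=(y_B)$, and regard the $v_i$ and $\alpha_B$ as vectors and covectors at $y$. Enlarging one factor if necessary, assume $\dim M\ge2$. Choose coordinates $x\in T_yM$ centred at $y$, with identity differential. In part 2, choose them so that the density is constant. Near $y$, set
$$F_i(x)=\Big(\prod_{\nu(B)=i}\alpha_B(x)\Big)v_i.$$
In part 2 these fields are divergence-free, because $\alpha_B(v_i)=0$ whenever $\nu(B)=i$. Extend them to $M$ by a cutoff. In part 2, apply the cutoff to a primitive of the closed form $\iota_{F_i}\mathrm{vol}$.

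Evaluate $u$ at $y$. If $u$ has a root, pair the result with the covector of the root block of $\nu$. Suppose that a pattern $(\pi',\pi'^\circ,\nu')$ of $u$ contributes.

- The field $F_i$ vanishes to order $j_i$, so vertex $i$ has arity at least $j_i$. By maximality of the total arity, it has arity exactly $j_i$. Its value is then $\mathrm D^{j_i}F_i(0)$, whose output is a multiple of $v_i$.
- Curvature expressions act componentwise, so each block of $\pi'$ lies in a block of $\pi$. By maximality of the number of blocks, $\pi'=\pi$.
- The evaluation pairs the outputs of the blocks in $\pi'^\circ$ bijectively with the covectors $\alpha_B$, $B\in\pi^\circ$. The output of a block $B$ is tangent to $M_B$, so it pairs nontrivially only with $\alpha_B$. Hence $\pi'^\circ=\pi^\circ$ and $\nu'=\nu$.

The value of $u$ is therefore $(\bigotimes_B\lambda_B)(u_\nu)\ne0$. $\square$

## 6. The post-Lie case: proof of Theorem D

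We use the following facts from [ML, ELM]. A framed Lie algebra with $K=\nabla T=0$ is the same as a post-Lie algebra, with bracket $[\,,]=-T$. The free post-Lie algebra is $\operatorname{Lie}(\mathcal T)$. In it, $\nabla_X$ is a derivation of $[\,,]$ that preserves $\mathcal T$. Finally, $(\nabla^jc)(X_1,\dots,X_j)$ is obtained by expanding $X_1\cdots X_j$ in the tensor algebra $U$ of $\mathcal T$ and attaching each word to a root $c$.

**Part 1.** By Lemma 1(b) and the definition of $J$, the space $P_\Sigma$ is the free framed Lie algebra with $K=\nabla T=0$. Thus $P_\Sigma=\operatorname{Lie}(\mathcal T)$.

Let $E$ be the image of $\mathbf E$ for $\Sigma_{\rm pL}$. There are no trace identities, so $A_{\Sigma_{\rm pL}}=E/[E,E]$. Inserting a new generator $z$ in the leg embeds $k\oplus E$ in the free post-Lie algebra on $C\sqcup\{z\}$. The part of that algebra linear in $z$ has the basis
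$$\operatorname{ad}_{t_1}\cdots\operatorname{ad}_{t_n}(t),$$
where the $t_i$ are $C$-coloured planar trees and $t$ is a planar tree containing $z$ once.

Consider the span of the basis elements in which $z$ is a leaf of $t$, allowing $t=z$. It lies in $k\oplus E$. It contains $z$ and is stable under the operators $\operatorname{ad}_X$ and $\nabla^jc(X_1,\dots,\cdot,\dots,X_j)$. These operators generate $E$, since curvature vertices of arity at least three vanish. The span is therefore all of $k\oplus E$. Factoring $t$ along the path to $z$ gives
$$k\oplus E=U\oplus E_+,\qquad E_+=\bigoplus_{n\ge1}U\otimes Q^{\otimes n},$$
where $U$ acts by $\operatorname{ad}$. We have $QU\subset Q$, so $E_+$ is an ideal. It follows that
$$E/[E,E]=\operatorname{Cyc}(\mathcal T)\oplus E_+/[E,E_+].$$

Map $E_+$ to $\operatorname{Cyc}(Q)$ by sending $e=uq_1\cdots q_n$ to $(q_1,\dots,q_nu)$. For $v\in U$, both $ve$ and $ev$ map to $(q_1,\dots,q_nvu)$. For $q\in Q$, both $qe$ and $eq$ map to the cyclic word $(q_1,\dots,q_n,qu)$. So the map kills $[E,E_+]$. Multiplication induces an inverse, which gives $E_+/[E,E_+]\cong\operatorname{Cyc}(Q)$.

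The additional identities of $\Sigma^0_{\rm pL}$ kill exactly $\operatorname{Cyc}(\mathcal T)$, as their derivatives already vanish.

**Part 2.** It suffices to show that Lie groups separate the spaces $\mathcal V(B)$ and $\mathcal W(B)$ of $\Sigma_{\rm pL}$. The first consists of multilinear Lie polynomials, and these are separated by the algebras $\mathfrak{gl}_n$.

The second is spanned by the traces $\tau(\operatorname{ad}_{x_{i_1}}\cdots\operatorname{ad}_{x_{i_q}})$, one for each cyclic order of $B$. Take $x_i\in\mathfrak{gl}_n$. The values of such a trace in $\mathfrak{gl}_n\ltimes\mathbb R^n$ and in $\mathfrak{gl}_n$ differ by $\operatorname{tr}(x_{i_1}\cdots x_{i_q})$. For $n\ge q$ these functions are linearly independent, as evaluation on the matrix units $e_{12},e_{23},\dots,e_{q1}$ shows.

**Part 3.** Grade $P=\operatorname{Lie}(\mathcal T)$ by the number of trees in a Lie monomial. By (3),
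$$\partial(a\,h'\wedge h'')=ah+a(\nabla_{h'}h''-\nabla_{h''}h')+\operatorname{Div}(ah')h''-\operatorname{Div}(ah'')h'.$$
All terms after $ah$ have smaller degree than $h$. So the proposed elements are linearly independent and span a complement of $R_\Sigma\otimes\mathcal T$.

It remains to count. Let $t(x)$, $P(x)$ and $R(x)$ be the Hilbert series of $\mathcal T$, $P$ and $R_\Sigma$ by order. By Poincaré–Birkhoff–Witt, $\operatorname{Sym}(P)$ has series $1/(1-t)$. Hence $\sum_p(-1)^p(\Lambda^pP)(x)=1-t(x)$. By Theorem C, $\partial\Omega_2$ has series
$$\sum_{p\ge2}(-1)^p\,\Omega_p(x)=R(x)\big(P(x)-t(x)\big).\tag{6}$$
This is the series of $R_\Sigma\otimes[P,P]$, so the proposed elements span $\partial\Omega_2=\ker\operatorname{Div}$. The same proof applies to $\partial\bar\Omega_2$. $\square$

### Enumeration

We have
$$t(x)=\frac{1-\sqrt{1-4|C|x}}2,\qquad P(x)=-\sum_{n\ge1}\frac{\mu(n)}n\log\big(1-t(x^n)\big).$$
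The space $Q$ has series $|C|x/(1-t)^2=t/(1-t)$. Cyclic words correspond to powers of Lyndon words, so $\operatorname{Sym}(\operatorname{Cyc}V)$ has series $\prod_{n\ge1}(1-V(x^n))^{-1}$. Thus
$$R_{\Sigma_{\rm pL}}(x)=\prod_{n\ge1}\frac1{\sqrt{1-4|C|x^n}},\qquad R_{\Sigma^0_{\rm pL}}(x)=\prod_{n\ge1}\frac{1-t(x^n)}{1-2t(x^n)}.$$
For one colour, (6) gives the following dimensions of $\ker\operatorname{Div}$.

| Order | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| $\Sigma^0_{\rm pL}$, the algebra of [BMV] | 1 | 4 | 18 | 68 | 269 |
| $\Sigma_{\rm pL}$ | 1 | 5 | 25 | 105 | 439 |

The entries $1$ and $4$ in the first row agree with the five elements $\Psi_1,\dots,\Psi_5$ listed in [BMV].

## 7. Consequence for integrators

**Corollary.** *Let $\mathcal M$ be as in Theorem B(2), let $\Sigma=\Sigma(\mathcal M)$, and take one colour. Consider a modified vector field*
$$\tilde F=F+\sum_{m\ge2}h^{m-1}X_m(F),$$
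*where $X_m\in L_\Sigma$ has order $m$. The following are equivalent:*

- *$\operatorname{Div}\tilde F=O(h^p)$ for every divergence-free $F$ on every $M\in\mathcal M$;*
- *the classes of $X_2,\dots,X_p$ in $\bar L_\Sigma$ lie in $\partial\bar\Omega_2$.*

*If the $X_m$ contain no aromas, these conditions force $X_2=\dots=X_p=0$.*

*Proof.* By Theorem B(2), the first condition says that $\operatorname{Div}X_m=0$ in $\bar R_\Sigma$ for $2\le m\le p$. Apply parts 2 and 3 of Theorem C, noting that a Lie algebra with one generator is one-dimensional. $\square$

In particular, the exact flow is the only consistent Lie–Butcher series that preserves Haar measure on all Lie groups. The Euclidean theorems [CM, IQT] do not give this, since they do not see terms that vanish on abelian groups. With aromas, Theorem D(3) parametrises all volume-preserving modified fields on Lie groups without redundancy.

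These statements concern formal series built from the connection and valid on a whole class of manifolds. They do not construct an exactly volume-preserving method with finitely many stages.

## References

[AEMM] M. J. H. Al-Kaabi, K. Ebrahimi-Fard, D. Manchon, H. Z. Munthe-Kaas, *Algebraic aspects of connections: from torsion, curvature, and post-Lie algebras to Gavrilov's double exponential and special polynomials*, arXiv:2205.04381.

[BMV] A. Busnot Laurent, H. Munthe-Kaas, Venkatesh G. S., *The free tracial post-Lie-Rinehart algebra of planar aromatic trees for the design of divergence-free Lie-group methods*, arXiv:2603.28437.

[CM] P. Chartier, A. Murua, *Preserving first integrals and volume forms of additively split systems*, IMA J. Numer. Anal. 27 (2007).

[DL] V. Dotsenko, P. Laubie, *Volume preservation of Butcher series methods from the operad viewpoint*, arXiv:2411.14143.

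[ELM] K. Ebrahimi-Fard, A. Lundervold, H. Z. Munthe-Kaas, *On the Lie enveloping algebra of a post-Lie algebra*, J. Lie Theory 25 (2015).

[FMM] G. Fløystad, D. Manchon, H. Z. Munthe-Kaas, *The universal pre-Lie-Rinehart algebras of aromatic trees*, arXiv:2002.05718.

[IQT] A. Iserles, G. R. W. Quispel, P. S. P. Tse, *B-series methods cannot be volume-preserving*, BIT 47 (2007).

[JM] J. Janyška, M. Markl, *Combinatorial differential geometry and ideal Bianchi–Ricci identities II – the torsion case*, arXiv:1101.4451.

[LMMV] A. Laurent, R. I. McLachlan, H. Z. Munthe-Kaas, O. Verdier, *The aromatic bicomplex for the description of divergence-free aromatic forms and volume-preserving integrators*, Forum Math. Sigma 11 (2023).

[M] M. Markl, *Natural differential operators and graph complexes*, arXiv:math/0612183.

[ML] H. Munthe-Kaas, A. Lundervold, *On post-Lie algebras, Lie–Butcher series and moving frames*, arXiv:1203.4738.

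[MS] H. Munthe-Kaas, J. Stava, *Lie admissible triple algebras: the connection algebra of symmetric spaces*, arXiv:2306.15582.

[R] L. Rahm, *The universal post-Lie-Rinehart algebra of planar aromatic trees*, arXiv:2601.18528.

[S] J. Stava, *The connection algebra of reductive homogeneous spaces*, arXiv:2310.08310.

[W] H. Weyl, *The Classical Groups*, Princeton University Press, 1939.
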